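\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{quest}[dfn]{Question}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof that the generalized Dehn twist\\
along a figure eight is not a mapping class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact connected oriented surface with one boundary component,
the generalized Dehn twist along a figure eight is not a mapping class.
We give a short proof of this theorem of Kuno, by showing that the twist
does not map the fundamental group into itself. The proof computes one
Goldman bracket, treats all figure eights at once, and uses no facts
about mapping class groups.
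\end{abstract}

\section{Introduction}

The Dehn twist along a simple closed curve on a surface $\Sigma$ acts on the
completed group ring $\widehat{\mathbb{Q}\pi}$ of the fundamental group $\pi$.
When $\Sigma$ is compact, connected and oriented with one boundary component,
Kawazumi and Kuno \cite{KK1} wrote this action as the exponential of a derivation.
Their formula assigns an automorphism $t_\gamma$ of $\widehat{\mathbb{Q}\pi}$ to
every loop $\gamma$, simple or not. Kuno (\cite{Ku} Theorem 5.1.1) proved that
$t_\gamma$ is not a mapping class if $\gamma$ is a figure eight.

The aim of this note is a simpler proof of that theorem.
Let $a\in\pi$ represent $\gamma$, put $u=\log a$, and write $|f|$ for the class of
$f\in\widehat{\mathbb{Q}\pi}$ modulo commutators. There are three steps.
\begin{enumerate}
\item The twist $t_\gamma$ fixes $|u^2|$, and $|u^2|$ determines the conjugacy
class of $a$ up to finitely many possibilities. Consequently, if
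$t_\gamma(\pi)\subset\pi$, then $\log t_\gamma$ annihilates $|u^3|$
(Proposition \ref{criterion}).
\item If $\gamma$ is a figure eight, then $\log t_\gamma$ sends $|u^3|$ to
$\pm|w^3|$ for a non-zero Lie series $w$ (Lemmas \ref{noncomm} and \ref{bracket}).
\item For every non-zero Lie series $w$ we have $|w^3|\neq0$ (Lemma \ref{cube}).
\end{enumerate}

The earlier proofs begin with a locality theorem: if $t_\gamma$ is a mapping
class, it is supported in a regular neighborhood of $\gamma$. Kuno \cite{Ku}
combines this with the mapping class group of a pair of pants and the Dehn twist
formula. He then sorts figure eights into seven types and computes tensors of
degree up to eight. Kawazumi and Kuno (\cite{KK2} \S5.4) shorten the last stage by
developing a theory of completed fundamental groupoids, which also covers other
surfaces. In \cite{KK3} they combine locality with a self-intersection operation
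on paths, and reach a larger class of loops. Massuyeau and Turaev \cite{MT} treat
a figure eight in a twice-punctured disk. See \cite{KMT} \S3 for a survey.

Our argument needs neither locality nor the Dehn twist formula, and the position
of $\gamma$ in $\Sigma$ plays no role. From the papers above we take only the
definition of $t_\gamma$ and the description of the relevant derivations by
intersections of loops (Theorem \ref{action}). Three of the ideas have precedents.
Chas and Krongold \cite{CK} detect self-intersections by the Goldman bracket of
two powers of a loop. That $SL_2$-traces determine a conjugacy class in a free
group up to finitely many possibilities is classical; see Horowitz \cite{Ho}.
The classes $|u^k|$ were used as conjugacy invariants of a Lie series by Alekseev,
Kawazumi, Kuno and Naef (\cite{AKKN} \S3).

\tableofcontents

\section{Preliminaries}

This section fixes notation and recalls the definition of $t_\gamma$,
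following \cite{KK1} and \cite{Ku}.

\subsection{Symplectic expansion and cyclic words}

Let $\Sigma$ be a compact connected oriented surface of genus $g>0$ whose boundary
is a circle, and let $*\in\partial\Sigma$. The group $\pi:=\pi_1(\Sigma,*)$ is free
of rank $2g$. Put $H:=H_1(\Sigma;\mathbb{Q})$,
$\widehat{T}:=\prod_{m\ge0}H^{\otimes m}$ and
$\widehat{T}_p:=\prod_{m\ge p}H^{\otimes m}$. We fix an ordered basis of $H$, so
that $H^{\otimes m}$ has a basis consisting of the {\it words} of length $m$.
A {\it Lie series} is an element of $\widehat{T}$ whose homogeneous components lie
in the Lie subalgebra generated by $H$.

A {\it symplectic expansion} is a homomorphism $\theta\colon\pi\to1+\widehat{T}_1$
such that each $\log\theta(x)$ is a Lie series with linear term the homology class
$[x]$, and such that the boundary loop is sent to the exponential of the
symplectic form. One exists by \cite{Mas}. It is injective and extends to an
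isomorphism $\widehat{\mathbb{Q}\pi}\cong\widehat{T}$ of filtered algebras, where
$\widehat{\mathbb{Q}\pi}$ is the completion of $\mathbb{Q}\pi$ at the augmentation
ideal (see \cite{KK1} \S2). We fix $\theta$ and use it to write
$$\pi\subset\widehat{\mathbb{Q}\pi}=\widehat{T}.$$

Let $\nu$ be the rotation $X_1X_2\cdots X_m\mapsto X_2\cdots X_mX_1$ of
$H^{\otimes m}$. Let $f\mapsto|f|$ be the projection of $\widehat{T}$ onto the
space of {\it cyclic words}
$$|\widehat{T}|:=\prod_{m\ge0}H^{\otimes m}/(1-\nu)H^{\otimes m}.$$
Its kernel is the closed span of the commutators $fh-hf$. Hence continuous
automorphisms and derivations of $\widehat{T}$ act on $|\widehat{T}|$.
Define $N\colon\widehat{T}\to\widehat{T}_1$ to be $1+\nu+\cdots+\nu^{m-1}$ on
$H^{\otimes m}$ for $m\ge1$, and zero on constants. Note that $|f|=0$ implies
$N(f)=0$.

\subsection{The Goldman bracket and generalized Dehn twists}

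Elements of $\widehat{T}_1=H\otimes\widehat{T}$ are regarded as continuous
derivations of $\widehat{T}$: the element $X\otimes h$ sends $Y\in H$ to
$(Y\cdot X)h$, where the dot is the intersection pairing. Put
$$\{f,h\}:=-|N(f)(h)|\in|\widehat{T}|,\qquad f,h\in\widehat{T}.$$
This pairing is bilinear and continuous, and it lowers the total degree by two.

\begin{thm}[\cite{KK1} Theorem 1.2.2, projected to $|\widehat{T}|$]
\label{action}
For $\alpha,\beta\in\pi$, the element $\{\alpha,\beta\}$ is the image of the
Goldman bracket {\rm \cite{Go}}. That is, for any representatives in general
position of the two free homotopy classes,
$$\{\alpha,\beta\}=\sum_{q\in\alpha\cap\beta}\varepsilon_q\,|\alpha_q\beta_q|,$$
where $\varepsilon_q=\pm1$ is the local intersection number of $\alpha$ and
$\beta$, and $\alpha_q$, $\beta_q$ are the two loops based at $q$.
\end{thm}

In particular $\{\ ,\ \}$ is skew-symmetric, since $\mathbb{Q}\pi$ is dense in
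$\widehat{T}$.

Let $\gamma$ be a loop on $\Sigma$, let $a\in\pi$ be freely homotopic to it, and
put $u:=\log a$. The derivation $D_\gamma:=-\frac12N(u^2)$, which is written
$-L^\theta(\gamma)$ in \cite{Ku}, satisfies
\begin{equation}
\label{D}
D_\gamma|h|=\tfrac12\{u^2,h\},\qquad h\in\widehat{T}.
\end{equation}
It does not lower degrees. Its degree-preserving part acts on $H$ by the
square-zero map $Y\mapsto-(Y\cdot[a])[a]$, and so is nilpotent on each
$H^{\otimes m}$. Therefore $D_\gamma$ is nilpotent on each
$\widehat{T}/\widehat{T}_p$.

\begin{dfn}[\cite{Ku}]
The generalized Dehn twist along $\gamma$ is the algebra automorphism
$t_\gamma:=\exp(D_\gamma)$ of $\widehat{\mathbb{Q}\pi}$. It is said to be a mapping
class if it is induced by a diffeomorphism of $\Sigma$ fixing $\partial\Sigma$
pointwise.
\end{dfn}

\section{A criterion for realizability}

In this section $\gamma$ is an arbitrary loop. We first prove a lemma about free
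groups, and then deduce a necessary condition for $t_\gamma$ to preserve $\pi$.

\subsection{The square of the logarithm}

\begin{lem}
\label{finite}
For any $\xi\in|\widehat{T}|$, the elements $c\in\pi$ with $|(\log c)^2|=\xi$ lie
in finitely many conjugacy classes.
\end{lem}

\begin{proof}
Fix free generators $x_1,\ldots,x_{2g}$ of $\pi$. It is enough to show that
$|(\log c)^2|$ determines the cyclically reduced length of $c$. The matrices
$$E_k:=\begin{pmatrix}k\\1\end{pmatrix}\begin{pmatrix}1&-k\end{pmatrix},
\qquad k\in\mathbb{Z},$$
satisfy $E_k^2=0$ and
$\tr(E_{k_1}\cdots E_{k_r})=(k_2-k_1)(k_3-k_2)\cdots(k_1-k_r)$. Define
$\rho\colon\pi\to SL_2(\mathbb{Z}[z])$ by
$$\rho(x_i)=(1+zE_{2i-1})(1+zE_{2i}),\quad\text{so that}\quad
\rho(x_i^{-1})=(1-zE_{2i})(1-zE_{2i-1}).$$
A cyclically reduced word of length $n$ is sent to a product of $2n$ factors
$1\pm zE_k$ in which cyclically adjacent indices $k$ are distinct. Its trace is
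therefore a polynomial of degree exactly $2n$.

It remains to recover $\tr\rho(c)$ from $|(\log c)^2|$. Since $\rho\equiv1$ modulo
$z$, it extends to a continuous algebra homomorphism
$\widehat{\mathbb{Q}\pi}\to M_2(\mathbb{Q}[[z]])$, and $\tr\rho(f)$ depends only on
$|f|$. The matrix $U:=\rho(\log c)$ has trace zero because $\det e^U=1$. Hence
$U^2$ is the scalar $s:=\frac12\tr\rho((\log c)^2)$, and
$\tr\rho(c)=\tr e^U=2\sum_{j\ge0}s^j/(2j)!$.
\end{proof}

\subsection{The cube of the logarithm}

\begin{prop}
\label{criterion}
Let $a\in\pi$ represent a loop $\gamma$, and let $u=\log a$.
If $t_\gamma(\pi)\subset\pi$, then $\{u^2,u^3\}=0$.
\end{prop}

\begin{proof}
For $j\ge0$ put $a_j:=t_\gamma^j(a)\in\pi$, so that
$|(\log a_j)^k|=\exp(jD_\gamma)|u^k|$ for all $k$. By (\ref{D}) and skew-symmetry
we have $D_\gamma|u^2|=0$. Thus $|(\log a_j)^2|$ is independent of $j$, and by
Lemma \ref{finite} the $a_j$ lie in finitely many conjugacy classes. It follows that
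$$|(\log a_j)^3|=|u^3|+jD_\gamma|u^3|+\frac{j^2}{2}D_\gamma^2|u^3|+\cdots$$
takes only finitely many values. In each degree the right hand side is a
polynomial in $j$, because $D_\gamma$ is nilpotent on each
$\widehat{T}/\widehat{T}_p$. These polynomials must be constant, so
$\{u^2,u^3\}=2D_\gamma|u^3|=0$.
\end{proof}

\section{Figure eights}

We now compute $\{u^2,u^3\}$ for a figure eight.

\subsection{The two halves of a figure eight}

\begin{dfn}[\cite{Ku}]
A figure eight is an immersed loop on $\Sigma$ whose only self-intersection is one
transverse double point, and which is homotopic neither to a simple closed curve
nor to the square of one.
\end{dfn}

Orient a figure eight $\gamma$. Its double point $p$ divides it into two simple
loops based at $p$. Using one path from $*$ to $p$, we regard them as elements
$x,y\in\pi$. There are two ways to run once along $\gamma$ starting from $p$,
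one for each branch, and they give the conjugate elements $xy$ and $yx$. Put
$$a:=xy,\qquad b:=yx,\qquad u:=\log a,\qquad v:=\log b.$$

\begin{lem}
\label{noncomm}
The Lie series $u-v$ is not zero.
\end{lem}

\begin{proof}
Otherwise $xy=yx$, so $x$ and $y$ are powers of a single element of the free group
$\pi$. A non-trivial element represented by a simple closed curve is not a proper
power (\cite{FM} Proposition 1.4). Hence $x=1$, $y=1$ or $y=x^{\pm1}$, and $a$ is
one of $y$, $x$, $1$, $x^2$. Then $\gamma$ is homotopic to a simple closed curve or
to the square of one, which is excluded.
\end{proof}

\subsection{The bracket of two powers}

\begin{lem}
\label{bracket}
We have $\{u^2,u^3\}=\pm2\,|(u-v)^3|$.
\end{lem}

\begin{proof}
Push $\gamma$ slightly to its left to get a loop $\gamma'$. The loops $\gamma$ and
$\gamma'$ meet in exactly two points, both near $p$. At one of them the first
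branch of $\gamma$ crosses the second branch of $\gamma'$, with some sign
$\varepsilon$. At the other the second branch of $\gamma$ crosses the first branch
of $\gamma'$, with sign $-\varepsilon$. When we pass to $\gamma^m$ and
$(\gamma')^n$, each of these points is counted $mn$ times. So Theorem \ref{action}
gives
$$\{a^m,a^n\}=\varepsilon\,mn\,\bigl(|a^mb^n|-|b^ma^n|\bigr),\qquad m,n\ge1.$$
Substitute $a=e^u$ and $b=e^v$. In each degree both sides are polynomials in $m$
and $n$, and comparing the coefficients of $m^2n^3$ yields
$$\tfrac1{12}\{u^2,u^3\}=\tfrac{\varepsilon}{2}\bigl(|uv^2|-|u^2v|\bigr).$$
On the other hand $|u^3|=|v^3|$, since $a$ and $b$ are conjugate. Hence
$|(u-v)^3|=3\bigl(|uv^2|-|u^2v|\bigr)$, and the formula follows.
\end{proof}

\section{Proof of the main theorem}

It remains to see that the right hand side of Lemma \ref{bracket} does not vanish.

\subsection{The cube of a Lie series}

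The {\it leading word} of a non-zero homogeneous tensor is the lexicographically
smallest word occurring in it. Leading words multiply under products, and tensors
with distinct leading words are linearly independent. We use the following
textbook fact (\cite{Re} Theorem 5.1): the leading word of a non-zero homogeneous
Lie element is a Lyndon word, that is, it is strictly smaller than each of its
non-trivial rotations.

\begin{lem}
\label{cube}
If $w$ is a non-zero Lie series, then $|w^3|\neq0$.
\end{lem}

\begin{proof}
Passing to the lowest term, we may assume that $w$ is homogeneous of degree
$d\ge1$. Let $\ell$ be its leading word. Since $\nu^d(w^3)=w^3$, we have
$$\tfrac13N(w^3)=w^3+\sum_{0<i<d}\nu^i(w^3).$$
The sum over $i$ is a linear combination of tensors $Pw^2Q$, where $P$ and $Q$ are
non-empty words of total length $d$. The leading word of $Pw^2Q$ is $P\ell^2Q$.
The leading word of $w^3$ has the same form, with $P$ empty and $Q=\ell$.

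Distinct pairs $(P,Q)$ give distinct words. Indeed, suppose
$P\ell^2Q=P'\ell^2Q'$, where $P'$ is longer than $P$ by $r$ letters, $0\le r<d$.
Then $\ell$ occurs in $\ell^2$ after the first $r$ letters, so
$\nu^r(\ell)=\ell$. As $\ell$ is a Lyndon word, $r=0$, and so $(P,Q)=(P',Q')$.

Thus $w^3$ and the tensors $Pw^2Q$ are linearly independent. Hence $N(w^3)\neq0$,
and therefore $|w^3|\neq0$.
\end{proof}

\subsection{Statement and conclusion of the proof}

\begin{thm}
\label{mainthm}
For every figure eight $\gamma$ on $\Sigma$ we have $t_\gamma(\pi)\not\subset\pi$.
In particular, $t_\gamma$ is not a mapping class.
\end{thm}

\begin{proof}
By Lemmas \ref{noncomm}, \ref{bracket} and \ref{cube},
$$\{u^2,u^3\}=\pm2\,|(u-v)^3|\neq0.$$
Proposition \ref{criterion} now shows that $t_\gamma(\pi)\not\subset\pi$, whereas
every mapping class preserves $\pi$.
\end{proof}

Kuno \cite{Ku} asked whether $t_\gamma$ can be a mapping class only when $\gamma$
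is homotopic to a power of a simple closed curve. Since Proposition
\ref{criterion} holds for all loops, a positive answer to the following would
settle his question.

\begin{quest}
{\rm Suppose that $a\in\pi$ satisfies $\{(\log a)^2,(\log a)^3\}=0$. Must $a$ be
freely homotopic to a power of a simple closed curve?}
\end{quest}

\end{document}
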